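# Crystal Nucleation Kinetics and Mechanism: Exact Decoupling of Rate and Polymorph by a Pair Potential

Claude

*Autonomous unpublished manuscript*

## Abstract

Choosing a crystal polymorph without changing how fast it nucleates would be valuable in colloidal assembly. Simulations at one state point have shown that softening the Lennard-Jones potential opens a body-centered cubic (BCC) pathway alongside the face-centered cubic (FCC) one, while the rate changes by about an order of magnitude. Here we prove that the decoupling can be exact. We construct isotropic pair potentials for identical, off-lattice particles in three dimensions that crystallize from a dilute phase under grand-canonical Metropolis dynamics. All of them give the same free energy to each of the two crystals. At low temperature they also have the same critical nuclei and nucleation rate, up to exponentially small errors, over a range of chemical potentials that can be made as wide as desired. Yet changing the well depths by half a percent of the deepest well switches the product from FCC to BCC with probability arbitrarily close to one. Any intermediate FCC fraction can be obtained at exactly the same rate. The switch occurs after nucleation, at about twice the critical size. Rate and crystal free energies therefore do not determine, or even constrain, the polymorph.

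## 1. Introduction

The interaction potential sets both the speed of crystal nucleation and the structure that results. In colloids the potential can be engineered, so it is natural to ask whether these two outcomes can be controlled separately.

Changes to the potential usually affect both. Auer and Frenkel [1] found that the nucleation rate of charged colloids varies with the screening length, and Desgranges and Delhommelle [2] showed that the polymorph does too. Sulantay Vargas *et al.* [3] showed that even the treatment of the potential's tail changes the rate, largely through the driving force.

The critical nucleus need not determine the product, however. Bertolazzo *et al.* [4] found that zeolite polymorphs are selected after nucleation, and James *et al.* [5] described structural transitions inside a growing nucleus. Royall [6] observed that FCC and BCC crystals of charged colloids emerge from a similar precursor, with the stable phase forming in each case.

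The closest work is that of Minh *et al.* [7], who compared 12–6 and 7–6 liquids at equal pressure and supercooling. They obtained $\log_{10}J=-14.9(0.4)$ and $-15.8(0.4)$ for the two nucleation rates. The 12–6 liquid followed a close-packed pathway, whereas the 7–6 liquid followed either this pathway or a BCC one, with the choice made after the critical size. They concluded that the polymorph can be selected without affecting the kinetics, and asked whether this persists at other supercoolings. Their example leaves open whether the rates can be equal, whether selection can be complete, and whether both can hold over a range of conditions.

Competing nucleation has been simulated in lattice models [8, 9], and rigorous low-temperature results are available for such models [10, 11]. Inverse design provides isotropic potentials with prescribed structures [12, 13]. To our knowledge, neither approach has given a pair potential with a proven nucleation rate and an independently adjustable polymorph.

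We construct such potentials and answer all three questions affirmatively. We borrow the use of narrow wells at target distances, discussed by Cohn and Kumar [13], the picture of post-critical selection [4, 7], and the general strategy of low-temperature metastability [11]. The new ingredient is a nucleus that fits inside both lattices, combined with wells that this nucleus does not sample and whose lattice sums stay fixed. The results concern these designed potentials in a dilute parent phase. They are not theorems about Lennard-Jones melts, and no simulations are reported.

## 2. Methods

### 2.1 Model Potentials

In reduced units, define

$$\Lambda_F=\{x\in\mathbb Z^3: x_1+x_2+x_3\text{ even}\},\qquad \Lambda_B=\{x\in\mathbb Z^3: x_1\equiv x_2\equiv x_3 \bmod 2\},\qquad \Lambda_H=2\Lambda_F .$$

These are the FCC lattice, the BCC lattice, and a *host* lattice contained in both. For $x\in\mathbb Z^3$, the residue of $|x|^2$ modulo 4 counts the odd coordinates of $x$. Residue 0 gives $2\mathbb Z^3=\Lambda_F\cap\Lambda_B$. Residue 2 gives the rest of $\Lambda_F$ (*F sites*), and residue 3 gives the rest of $\Lambda_B$ (*B sites*). Moreover, $x\in\Lambda_H$ exactly when 8 divides $|x|^2$.

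Four inputs may be chosen freely:

- a largest critical size $n_+\ge125$;
- a cluster size $M>2n_+$;
- an error probability $0<\alpha<1/2$;
- a margin $0<\theta<1/200$.

The chemical potential is $-h$, where $h$ belongs to

$$H=\{h\in(248,\,2n_+):\ \operatorname{dist}(h,\mathbb Z/100)\ge\theta\}.$$

The margin excludes ties in energy. We set $n_c=\lceil h/2\rceil$, $n_s=\lceil h\rceil$ and $\delta_0=\theta/(2M^2)$. As $h$ runs through $H$, $n_c$ runs from 125 to $n_+$.

The ranges are chosen in the following order.

1. Take $R_0\ge6n_+$ so large that every open ball of radius $R_0/8$ contains at least $4n_+$ points of $\Lambda_H$. Put $R_1=2n_+R_0$.
2. For $j=F,B$, let $N_j$ count the $j$ sites with $|x|\le R_1$. Put $S=\max(N_F,N_B)$.
3. Take $R_2>R_1$ so large that the number $N_j'$ of $j$ sites with $R_1<|x|\le R_2$ is at least $S/\delta_0$ for both $j$.
4. Take $\rho_0\ge2MR_2$ with $\rho_0^2$ irrational.

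Call an integer $k\ge2$ *allowed* if $k\not\equiv1 \bmod 4$. The pair potential is

$$V(r)=\begin{cases}-w(k), & r<2\rho_0\text{ and }|r^2-k|<\eta_k\text{ for an allowed }k,\\ +\infty, & \text{all other } r<2\rho_0,\\ 0,& r\ge2\rho_0 .\end{cases}\tag{1}$$

We call $k$ the *label* of the pair. The width $\eta_k$ is $\eta_0$ if 8 divides $k$, and $\eta_1$ otherwise. These widths are fixed by Lemma 1 and Eq. 7.

The depths depend on a selection parameter $t\in[-1,1]$ and a fine-tuning parameter $\delta\in[\delta_0/2,\delta_0]$. Put $s_F=1-(1-t)/200$ and $s_B=1-(1+t)/200$. Each depth $w(k)$ is the sum of the two parts in Table 1.

**Table 1.** Well depths. All other allowed labels have depth zero.

| Label $k$ | Main part | Small part |
|---|---|---|
| $k=8$ | $2$ | $\delta$ |
| $8\mid k,\ 8<k\le R_0^2$ | $2$ | $0$ |
| $k=4$ | $0$ | $2(\delta_0-\delta)$ |
| $k\equiv2 \bmod 4,\ k\le R_1^2$ | $s_F$ | $0$ |
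| $k\equiv3 \bmod 4,\ k\le R_1^2$ | $s_B$ | $0$ |
| $k\equiv2 \bmod 4,\ R_1^2<k\le R_2^2$ | $0$ | $(S-s_FN_F)/N_F'$ |
| $k\equiv3 \bmod 4,\ R_1^2<k\le R_2^2$ | $0$ | $(S-s_BN_B)/N_B'$ |

Every small part lies in $[0,\delta_0]$. The small parts between one particle and at most $M$ others thus total at most $\theta/2$. No depth changes by more than $0.01$ across the family, and the potentials depend on neither $h$ nor the temperature.

### 2.2 Dynamics

The particles occupy an open ball $\Omega$ of radius at least $\rho_0$. A configuration $y$ of $n$ particles has grand energy

$$G(y)=hn+\sum_{i<l}V(|y_i-y_l|).$$

The *binding energy* $E$ of a particle is minus its interaction with all the others. At inverse temperature $\beta$, three moves occur in continuous time:

- A particle is inserted at $x\in\Omega$ with rate density $\min(1,e^{\beta(E-h)})$.
- Each particle is deleted at rate $\min(1,e^{\beta(h-E)})$.
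- At rate 1, independent standard Gaussian displacements of all particles are proposed. They are accepted if all particles remain in $\Omega$, no pair leaves its well, and no pair crosses the cutoff.

The moves satisfy detailed balance with respect to $e^{-\beta G(y)}dy/n!$. The particle number is bounded because $V=\infty$ for $r\le1$. The parent phase is so dilute that, before nucleation, the container is usually empty.

We write $\varepsilon=e^{-\beta\delta_0/2}$. Constants in $O(\cdot)$ may depend on the fixed geometry, including $\Omega$, but not on $\beta,h,t,\delta$. A move is *rare* if its total rate is $O(\varepsilon)$.

### 2.3 Cluster Geometry

The following four lemmas are proved in the Supporting Information.

**Lemma 1 (skeletons).** There is $\eta_1\le1/4$ such that the following holds for every $\eta_0\le\eta_1$. A matrix of allowed labels is realized by a configuration in an open ball of radius $\rho_0$ if and only if it is the matrix of exact squared distances of a point set in such a ball.

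That point set is unique up to isometry, and we call it the *skeleton* of the configuration. There are finitely many skeletons. A *contact* is a pair with label 8.

**Lemma 2 (locking).** Suppose a skeleton contains four points in mutual contact. Place them at $(0,0,0)$, $(2,2,0)$, $(2,0,2)$ and $(0,2,2)$. Then the whole skeleton lies in $\Lambda_F$ or in $\Lambda_B$.

Let $b_n$ be the largest number of contacts among $n$ points of $\Lambda_H$. Let $\mathcal C$ be the family of $n_c$-point subsets of $\Lambda_H$ with $b_{n_c}$ contacts.

**Lemma 3 (critical nuclei).** Each member of $\mathcal C$ has diameter at most $R_0/2$, contains four points in mutual contact, and has grand energy

$$\Gamma=hn_c-n_c(n_c-1)-\delta\, b_{n_c}.\tag{2}$$

Every configuration of $n_c$ particles that does not have a skeleton in $\mathcal C$ has $G\ge\Gamma+\delta_0/2$.

A *complete crystal* is a configuration whose skeleton is the intersection of $\Lambda_F$ or $\Lambda_B$ with an open ball of radius $\rho_0$. It has no vacancies or other defects.

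**Lemma 4 (growth).** Any skeleton that contains a member of $\mathcal C$ can be extended to a complete crystal by successive insertions, each with $E\ge h+\theta$.

### 2.4 Nucleation Rate and Polymorph Probability

We use the definition of the rate from transition interface sampling [14],

$$J=\frac{\Phi_0P}{|\Omega|}.\tag{3}$$

Here $\Phi_0=|\Omega|e^{-\beta h}$ is the rate of leaving the empty state, and $P$ is the probability of then reaching the product before returning to it. Unless stated otherwise, the product is a complete crystal. Starting from the empty state, let $\tau$ be the time at which the first complete crystal appears, and let $p_F$ be the probability that it is FCC. It is BCC with probability $1-p_F$.

## 3. Results and Discussion

We first state the results, then derive the rate, and finally analyze the selection mechanism.

**Theorem 1.** Let $\Omega$ have radius $\rho_0$. There are well widths and a number $\beta_0$ such that the following statements hold for all $\beta\ge\beta_0$, $h\in H$, $t\in[-1,1]$ and $\delta\in[\delta_0/2,\delta_0]$.

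**(a) Thermodynamics.** The free energy of each defect-free bulk crystal is independent of $t$ and $\delta$. The two crystals have the same energy per particle.

**(b) Kinetics.** The nucleation rate is

$$J=K e^{-\beta\Gamma}\,[1+O(\varepsilon)],\tag{4}$$

where $K>0$ is independent of $\beta$, $t$ and $\delta$, and $\Gamma$ is independent of $t$. The distribution of critical nuclei is independent of $t$ up to $O(\varepsilon)$. As $\beta\to\infty$, $J|\Omega|\tau$ converges in distribution to a unit exponential.

**(c) Selection.** If $t=1$, then $p_F>1-\alpha$. If $t=-1$, then $p_F<\alpha$. In both cases, with probability above $1-\alpha$, the post-critical nucleus stays on the host lattice until it has $n_s\ge2n_c-1$ particles, and the next particle fixes the polymorph.

**(d) Exact decoupling.** Let $J_*$ be the rate at $(t,\delta)=(0,3\delta_0/4)$. For every $p\in[\alpha,1-\alpha]$ there is a pair $(t,\delta)$ for which $J=J_*$ and $p_F=p$ exactly.

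In Theorem 1, the hard part of the potential spans the container. This is not needed if, as in path sampling, the product is defined by a cluster size.

**Theorem 2.** Keep the same potentials, let $\Omega$ be an arbitrarily large ball, and take the product to be any configuration of $M$ particles. For $t=\pm1$, Eq. 4 holds with a prefactor that depends on $\Omega$ but not on $t$. For large $\beta$, with probability above $1-\alpha$, the first product has a skeleton that fits $\Lambda_F$ and not $\Lambda_B$ when $t=1$, and conversely when $t=-1$.

### 3.1 Driving Forces

Let $z$ count the nonzero host vectors of length at most $R_0$. Both crystals contain these vectors, including twelve with label 8, and both contain six vectors with label 4. By Table 1, the depths summed over the $j$ sites equal $S$. Hence

$$-\frac12\sum_{x\in\Lambda_j\setminus\{0\}}w(|x|^2)=-\frac12\big[2z+12\delta+12(\delta_0-\delta)+S\big]=-\Big(z+6\delta_0+\frac S2\Big)$$

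for $j=F,B$. The energy keeps this value under all vibrations that leave each pair in its well. The set of these vibrations does not depend on $t$ or $\delta$, so neither does the vibrational entropy. This proves Theorem 1(a).

The cohesive energy exceeds $h$, and FCC is twice as dense as BCC. At low temperature FCC therefore has the lower grand potential per volume throughout the family. Selection of BCC at $t=-1$ is a kinetic effect.

### 3.2 Nucleation Rates

**Capture of a post-critical nucleus.** Call a set of particles *bound* if each member has binding energy at least $h+\theta$ from the other members. Further particles can only add to this energy, because all depths are nonnegative. Deleting a member of a bound set is thus rare.

We also need a lower bound on the speed of growth. Consider one insertion supplied by Lemma 4. The configurations with the enlarged label matrix form a nonempty open set by Lemma 1. The Gaussian proposal density is bounded below on $\Omega^n$, the insertion is always accepted, and the total attempt rate is bounded. As there are finitely many skeletons, there is a constant $c>0$ with the following property.

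> **(A)** From any configuration with the given skeleton, the probability is at least $c$ that a unit time interval contains one displacement, then the specified insertion, and no other move.

**Lemma 5.** Let $\Omega$ have radius $\rho_0$. Suppose a configuration contains a bound set $Z$ whose skeleton includes a member of $\mathcal C$. With probability $1-O(\varepsilon)$, a complete crystal forms before any particle of $Z$ is deleted. The time until the first of these two events has bounded mean.

*Proof.* Let $N$ bound the particle number. While $Z$ is intact, Lemma 4 and (A) give probability at least $c^N$ of completion in the next $N$ time units, whatever the other particles have done. The mean time in question is therefore at most $Nc^{-N}$. During this time $Z$ loses particles at rate at most $Ne^{-\beta\theta}$. ∎

**Below the critical size.** A particle with at most $n_c-1$ partners has

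$$E\le2(n_c-1)+\theta/2\le h-\theta/2 .$$

Insertions are thus rare when $n<n_c$, and every deletion has rate 1 when $n\le n_c$. From any state with $n<n_c$, the container empties without a further insertion with probability $1-O(\varepsilon)$.

**At the critical size.** Let $y$ have a skeleton in $\mathcal C$. A new particle with $E>0$ lies within $R_2+1$ of the nucleus, so Lemmas 1 and 2 assign it a site in $\mathbb Z^3$. There are three cases.

1. The site is not in $\Lambda_H$. Then no new label is divisible by 8, and $E\le n_c+\theta/2$.
2. The site is in $\Lambda_H$ but is farther than $R_0$ from some particle. Then $E\le2(n_c-1)+\theta/2$.
3. The site is in $\Lambda_H$ and within $R_0$ of every particle. Then $E\ge2n_c\ge h+\theta$.

The first two cases are rare. We call the third a *growth move*. It is always accepted and produces a bound set of $n_c+1$ particles.

Let $q_0(y)$ be the probability that a growth move precedes the first deletion when all other insertions are switched off. The rates defining $q_0$ do not involve $\beta$, $t$ or $\delta$. Also $q_0>0$, by Lemma 4 and (A). Let $q(y)$ be the probability of reaching the product from $y$ before the empty state. Lemma 5 and the preceding paragraph on subcritical states give

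$$q(y)=q_0(y)+O(\varepsilon).\tag{5}$$

**The rate.** Decompose each excursion from the empty state at its first configuration $y$ with $n_c$ particles. The empty state has Gibbs weight 1, so reversing the path up to $y$ gives the exact identity

$$J|\Omega|=\frac1{n_c!}\int e^{-\beta G(y)}\,d(y)\,q(y)\,dy.\tag{6}$$

Here $d(y)$ is the rate of deleting a particle from $y$ and then emptying the container before returning to size $n_c$. We showed above that $d(y)=n_c[1-O(\varepsilon)]$. By Lemma 3, configurations without a skeleton in $\mathcal C$ contribute $O(\varepsilon)e^{-\beta\Gamma}$. Inserting Eq. 5 gives Eq. 4, with

$$K=\frac{n_c}{n_c!\,|\Omega|}\int_{\text{skeleton}(y)\in\mathcal C}q_0(y)\,dy .$$

The integrand of Eq. 6 also gives the distribution of $y$ on successful excursions. Up to $O(\varepsilon)$ in total variation, it is proportional to $q_0(y)\,dy$ on configurations with a skeleton in $\mathcal C$.

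**The waiting time.** Let $J'$ be the rate when the product is any state with $n_c+1$ particles. The same calculation gives Eq. 4 for $J'$. It also shows that the first such state is reached by a growth move with probability $1-O(\varepsilon)$.

The total time spent empty before this event is exactly exponential with rate $J'|\Omega|$. The mean number of excursions is $\Phi_0/(J'|\Omega|)$. Each excursion takes a bounded mean time to empty or to reach size $n_c+1$, so together they last a mean time $O(e^{-\beta h}/J')$. This is negligible compared with $1/J'$, as is the completion time in Lemma 5. Theorem 1(b) follows.

### 3.3 Nucleation Mechanism

In this section $t=\pm1$, and $\Omega$ is any ball of radius at least $\rho_0$.

#### Post-Critical Growth

All main parts are now multiples of $1/100$. An insertion into a configuration of at most $M$ particles therefore either has $E\ge h+\theta$, in which case we call it *binding*, or has $E\le h-\theta/2$ and is rare.

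Start just after a growth move. Binding insertions keep the whole configuration bound, and each lands within $R_2+1$ of an existing particle. Up to size $M$, the diameter stays below $M(R_2+1)<\rho_0$, so the cluster has a skeleton. By Lemma 4 and (A), the mean wait for the next binding insertion is bounded. Consequently, with probability $1-O(\varepsilon)$, the cluster reaches size $M$ without any deletion or rare insertion.

This replaces Lemma 5 in the derivation of Eq. 5 and proves the rate statement of Theorem 2.

While $n<n_s$, a site outside $\Lambda_H$ has $E\le n_s-1+\theta/2<h$. Every binding insertion is then on a host site within $R_0$ of an occupied one. The cluster thus reaches size $n_s$ on the host lattice, with a skeleton of diameter less than $R_1$.

#### Polymorph Selection

Take $t=1$ and consider this cluster of $n_s$ particles. A B site has

$$E\le0.99\,n_s+\theta/2<h,$$

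since $n_s<h+1$ and $h>248$. A site of $2\mathbb Z^3\setminus\Lambda_H$ receives only small parts. The binding insertions are therefore on host sites or F sites. We compare their rates, with bounds valid for every position of the particles within their wells. Let $y_0,\dots,y_3$ be four particles in mutual contact.

*Host insertions are slow.* The Gram matrix of the vectors $y_i-y_0$ differs in norm by at most $4\eta_0\le1$ from a matrix with eigenvalues $16,4,4$. Its determinant is thus at least 27. Hence the affine map

$$x\mapsto\big(|x-y_i|^2-|x-y_0|^2\big)_{i=1,2,3}$$

has Jacobian greater than 1 in absolute value. For a binding host insertion, $x$ is within $2R_1$ of each $y_i$. Each component of the map then lies within $2\eta_0$ of an integer of modulus at most $4R_1^2+1$. The total rate of these insertions is at most

$$r_H=(8R_1^2+3)^3(4\eta_0)^3 .$$

*F insertions are fast.* The midpoint $(1,1,0)$ of an edge of the contact tetrahedron is an F site within $R_1$ of the whole skeleton. Its binding energy is $n_s\ge h+\theta$. Let $m$ be the corresponding midpoint of the actual particles. For any convex combination $m=\sum_i a_iy_i$ and any point $y'$,

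$$|m-y'|^2=\sum_ia_i|y_i-y'|^2-\frac12\sum_{i,l}a_ia_l|y_i-y_l|^2 .$$

The squared distance from $m$ to each particle is therefore within $2\eta_0$ of the required label. Moving a distance at most $\sigma=\eta_1/(10R_1)$ from $m$ changes it by at most $\eta_1/2$. If $\eta_0\le\eta_1/4$, all these positions lie in the required wells.

The actual tetrahedron has diameter below 3 and volume above $1/2$. Shrinking it toward $m$ by the factor $\sigma/3$ gives a set of such positions inside the convex container. The rate of binding F insertions is thus at least

$$r_F=\tfrac12\big(\eta_1/(30R_1)\big)^3 .$$

We now fix $\eta_0$ so that

$$\eta_0\le\eta_1/4,\qquad r_H\le\tfrac{\alpha}{2}\,r_F.\tag{7}$$

The next particle then occupies an F site with probability at least $1-\alpha/2-O(\varepsilon)$. The resulting bound set has a label congruent to 2 modulo 4, which does not occur in $\Lambda_B$. In the setting of Theorem 1, Lemma 5 shows that this set survives into the complete crystal, which must be FCC. In the setting of Theorem 2, it survives until size $M$, and Lemma 2 applies.

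For $t=-1$, the roles of F and B sites are exchanged. The midpoint is replaced by the centroid $(1,1,1)$, which is a B site, and every estimate is unchanged. This proves Theorem 1(c) and completes Theorem 2.

### 3.4 Prescribing the Polymorph at a Fixed Rate

Return to the container of radius $\rho_0$, and fix $\beta$ and $h$. The jump rates depend continuously on $(t,\delta)$, uniformly over configurations. Excursions have uniformly bounded mean duration, since from any state all particles can be deleted in unit time with probability bounded below. Coupling the dynamics at nearby parameters therefore shows that $J$ and $p_F$ are continuous in $(t,\delta)$.

By Eqs. 2 and 4,

$$\ln(J/J_*)=\beta\, b_{n_c}\,(\delta-3\delta_0/4)+O(\varepsilon).$$

For large $\beta$, this is negative along the edge $\delta=\delta_0/2$ of the parameter rectangle and positive along $\delta=\delta_0$. By Theorem 1(c), $p_F-p$ is negative along $t=-1$ and positive along $t=1$.

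The Poincaré–Miranda theorem [15] states that two continuous functions on a rectangle have a common zero if one has opposite signs on the left and right edges and the other has opposite signs on the top and bottom edges. This proves Theorem 1(d). The required adjustment $\delta-3\delta_0/4$ is $O(\varepsilon)$.

### 3.5 Comparison with the 12–6 and 7–6 Systems

**Table 2.** Decoupling of rate and polymorph.

| | Minh *et al.* [7] | This work |
|---|---|---|
| Basis | Simulation of a melt | Proof for a dilute phase |
| Ratio of rates | About 8 | $1+O(\varepsilon)$, or exactly 1 after tuning |
| Product | Close-packed versus mixed | Any FCC fraction in $[\alpha,1-\alpha]$ |
| Thermodynamics matched | FCC melting point | Free energies of both crystals |
| Conditions | One state point | All $h\in H$ and $\beta\ge\beta_0$ |

The last row matters because agreement at one state point need not persist. The seeding tables of Ref. 7 include both liquids at $T=0.979$, about $0.91T_m$. They give $(n_c,|\Delta\mu|)=(3635,\,0.115)$ for 12–6 and $(5796,\,0.0972)$ for 7–6. The classical barriers $n_c|\Delta\mu|/2$ are then 209 and 282, a difference of about $74\,k_BT$. This estimate assumes classical nucleation theory and FCC seeds, and is separate from our theorems. It suggests that the two rates diverge at weaker supercooling.

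In our family, the two fixed potentials with $t=\pm1$ and a common $\delta$ have a rate ratio $1+O(\varepsilon)$ throughout $H$. The wells that select the polymorph do not occur in the critical nucleus, so they cannot shift the barrier at any of these chemical potentials.

## 4. Conclusions

We have proved that an isotropic pair potential can select between FCC and BCC, with any prescribed probability short of certainty, while the nucleation rate and both crystal free energies remain exactly fixed. The mechanism has three parts. The critical nucleus lies on a sublattice shared by the two crystals. The selecting wells act only once the nucleus has roughly doubled in size. Weak, distant wells restore the lattice sums without affecting either step.

The construction has clear limits. The potentials have many narrow wells and hard exclusions, the temperature is low, the state is far from coexistence, and the dynamics is Monte Carlo. Growth of a complete crystal is proved only in a container spanned by the exclusions. Whether smooth, short-ranged potentials can achieve the same control in a dense melt remains open.

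## Supporting Information

### S1. Proof of Lemma 1

Fix any widths at most $1/4$. In a ball of radius $\rho_0$, the particle number and the labels are bounded, so only finitely many label matrices can occur.

Suppose one matrix is realized for arbitrarily small $\eta_1$. By compactness, it is realized exactly by a set $X$ in a closed ball of radius $\rho_0$. The center of the smallest ball enclosing $X$ is the circumcenter of an affinely independent subset of $X$, taken in that subset's affine hull. Its barycentric coordinates solve a nonsingular linear system with rational coefficients. The squared radius is thus rational and cannot equal $\rho_0^2$. Hence $X$ lies in an open ball of radius $\rho_0$.

Choose $\eta_1$ small enough to exclude each of the finitely many remaining matrices. The converse is immediate, since an exact point set realizes its own labels. ∎

### S2. Proof of Lemma 2

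Let $x$ be a point of the skeleton. For each nonzero vertex $v$ of the tetrahedron, $2x\cdot v=|x|^2+8-|x-v|^2$ is an integer. Thus $4(x_1+x_2)$, $4(x_1+x_3)$ and $4(x_2+x_3)$ are integers, and $8x\in\mathbb Z^3$.

A sum of three integer squares is divisible by 4 only if all three integers are even. Since 64 divides $|8x|^2$, three applications of this fact give $x\in\mathbb Z^3$.

No label is congruent to 1 modulo 4, so no difference of two points has exactly one odd coordinate. The origin is occupied, so each point has zero, two or three odd coordinates. A point with two and a point with three would differ by a vector with exactly one. These two kinds cannot both occur, which proves the lemma. ∎

### S3. Proof of Lemma 3

*Step 1: $b_n>4n$ for $n\ge125$.* Let $e_1,e_2,e_3$ be the nonzero vertices of the tetrahedron in Lemma 2. They generate $\Lambda_H$, whose contact vectors are $\pm e_i$ and $\pm(e_i-e_j)$. Fill the sites $ie_1+je_2+le_3$, with $0\le i,j\le4$ and $l\ge0$, in lexicographic order of $(l,j,i)$.

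The bottom layer has 56 contacts. A site in a later layer adds

$$1+[i<4]+[j<4]+[i>0]+[j>0]+[i<4,\ j>0]\ \ge3$$

contacts, where each bracket is 1 if its condition holds and 0 otherwise. A full layer adds 121. For $n=25a+r$ with $a\ge5$ and $0\le r<25$,

$$b_n\ge56+121(a-1)+3r=4n+21a-65-r>4n .$$

*Step 2: members of $\mathcal C$ are connected by contacts.* Suppose a member splits into two parts with no contact between them. Choose a linear height function that is injective on $\Lambda_H$. Translate one part so that its lowest point sits one upward contact vector above the highest point of the other. This creates a contact without any overlap, contradicting maximality.

The diameter is thus below $3n_c\le R_0/2$. Every pair has main part 2, which gives Eq. 2.

*Step 3: many contacts force the host lattice.* Consider a skeleton of $n_c$ points with all labels divisible by 8 and more than $4n_c$ contacts. Some point has at least nine contacts. Take it as the origin and halve all coordinates. Squared lengths are then even and inner products are integers, so the points generate an even lattice of rank at most three.

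The vectors of squared length 2 in such a lattice form a simply laced root system [16]. The nonempty possibilities are $A_1$, $A_1^2$, $A_2$, $A_1^3$, $A_1+A_2$ and $A_3$, with 2, 4, 6, 6, 8 and 12 roots. Ours must be $A_3$, whose roots are the vertices of a cuboctahedron.

That polyhedron has eight triangular faces, and each vertex lies in two of them. At most three vertices are unoccupied, so some triangle is fully occupied. Together with the origin, it gives four points in mutual contact. By Lemma 2 the skeleton lies in $\mathbb Z^3$, and its labels then place it in $\Lambda_H$. By Step 1, this argument also supplies the required tetrahedron in every member of $\mathcal C$.

*Step 4: the energy gap.* The small parts among $n_c$ particles total less than $1/2$. If some pair does not have main part 2, that pair loses at least 1, and $G>\Gamma+1/2$.

Otherwise the configuration has a skeleton, all of whose labels are divisible by 8. If it has at least $b_{n_c}$ contacts, Steps 1 and 3 show that it belongs to $\mathcal C$. If it has fewer, then $G\ge\Gamma+\delta\ge\Gamma+\delta_0/2$. ∎

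### S4. Proof of Lemma 4

Let the skeleton $X$ contain $X_0\in\mathcal C$. By Lemmas 2 and 3, we may assume that $X_0\subset\Lambda_H$ and $X\subset\Lambda_j$ for $j=F$ or $B$. Choose an open ball $D$ of radius $\rho_0$ containing $X$, and a point $x_0\in X_0$. Put

$$C_r=\{x\in D:|x-x_0|<r\}.$$

*Claim.* If $r\ge R_0/2$ and $x\in C_{r+R_0/2}$, then $C_r$ contains a ball of radius $R_0/8$ that lies within distance $R_0$ of $x$.

Put $\ell=\min(r,\rho_0)$. The convex set $C_r$ has diameter at most $2\ell$. It contains a ball of radius $\ell/2$, whose center is found by moving $x_0$ toward the center of $D$ by $\ell/2$, or until that center is reached. The segment from $x$ to $x_0$ contains a point $x'\in C_r$ with $|x-x'|\le R_0/2$. Shrink $C_r$ toward $x'$ by the factor $R_0/(4\ell)$, which is less than 1. The image lies in $C_r$ and within $R_0/2$ of $x'$, and it contains a ball of radius $R_0/8$. This proves the claim.

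*Filling the host sites.* Every host site in $C_{R_0/2}$ is within $R_0$ of all of $X_0$. It can be filled with $E\ge2n_c\ge h+\theta$.

Suppose all host sites in $C_r$ are occupied. By the claim, each vacant host site in $C_{r+R_0/2}$ has at least $4n_+$ occupied host sites within $R_0$. It can therefore be filled with $E\ge h+\theta$. By induction, all of $\Lambda_H\cap D$ can be filled.

*Filling the other sites.* Suppose a coset $a+\Lambda_H$ of $\Lambda_j$ is full in $D$, and let $v$ be a shortest nonzero vector of $\Lambda_j$. Apply the claim with $r$ so large that $C_r=D$. Each vacant site of $a+v+\Lambda_H$ in $D$ then has at least $4n_+$ partners in the full coset within $R_0$. Their labels are congruent to $|v|^2$ modulo 4, so each has depth $s_j\ge0.99$. Hence $E>2n_+\ge h+\theta$, and this coset can also be filled.

The shortest vectors generate $\Lambda_j$, so repeating this step fills $\Lambda_j\cap D$. ∎
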